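\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\hgpe}{\hat{E}^{\mathrm{GP}}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Exact Symmetry of the Giant Vortex and the Third Critical Speed\\ of a Rotating Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
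\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii functional on the unit disc, with coupling constant $\eps^{-2}$, angular velocity $\Omega$, and Neumann or Dirichlet boundary conditions. For small $\eps$ we show that every minimizer is exactly a giant vortex $g(r)e^{in\vartheta}$ for all $\Omega$ above
\[
\frac{2}{3\pi\eps^2\,\big(|\log\eps|+\log|\log\eps|+C_*+o(1)\big)},
\]
where $C_*$ is an explicit constant. In particular the central hole contains no vortex other than the one at the origin, and the giant vortex energy is the exact ground state energy. The threshold is optimal, including the constant $C_*$: just below it every minimizer has a zero in the bulk of the condensate.

\medskip
MSC: 35Q55, 35Q56, 35B06. Keywords: Bose-Einstein condensates, giant vortex, critical speed, symmetry of minimizers.
\end{abstract}

\tableofcontents

\section{Introduction}

When a condensate in a steep trap is rotated faster and faster, it first fills with vortices and is then pushed into a thin annulus. Fischer and Baym \cite{FB} predicted a third transition, after which the annulus is free of vortices and carries a purely circular flow. This state is called a giant vortex. Rigorous results on it exist for fixed coupling \cite{R1}, for soft traps \cite{CPRY2,CD}, and recently for attractive interactions \cite{CGL}. They describe the ground state asymptotically, in the region that carries the mass.

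This paper concerns the flat trap studied by Correggi, Rougerie and Yngvason \cite{CRY}. On the unit disc $\B$, with polar coordinates $(r,\vartheta)$, the Gross-Pitaevskii (GP) functional is
\begin{equation}\label{GP}
\gpf[\Psi]:=\int_\B \dd\vec r\,\big\{|\nabla\Psi|^2+2i\Omega\,\Psi^*\partial_\vartheta\Psi+\eps^{-2}|\Psi|^4\big\}.
\end{equation}
We call $\Psi$ \emph{admissible} if $\|\Psi\|_2=1$ and $\Psi\in H^1(\B)$ (the Neumann problem, as in \cite{CRY}) or $\Psi\in H^1_0(\B)$ (the Dirichlet problem, as in \cite{CPRY1}). Everything below applies to both problems. The minimum of \eqref{GP} over admissible functions is denoted by $\gpe$. Minimizers are smooth in the open disc.

For $n\in\Z$ let $\hat E_n$ be the minimum over admissible functions of the form $f(r)e^{in\vartheta}$. By convexity in $|f|^2$ the minimizing profile is unique up to a constant phase. It can be chosen positive for $0<r<1$, and we denote it by $g_n$ (see \cite[Proposition 2.3]{CRY} and \cite{Se}). Clearly
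\[
\gpe\le\hgpe:=\min_{n\in\Z}\hat E_n .
\]

For $\Omega=\Omega_0\,\eps^{-2}|\log\eps|^{-1}$ the following is known. If $\Omega_0>2/(3\pi)$ is fixed and $\eps$ is small, Neumann minimizers have no zeros in
\[
\tilde{\mathcal A}:=\{R_{\rm h}+\eps|\log\eps|^{-1}<r<1\},\qquad R_{\rm h}^2:=1-2(\sqrt\pi\,\eps\Omega)^{-1}.
\]
Moreover $\hgpe-\gpe\le\eps^{-1/2+o(1)}$, and the winding number is close to the optimal $n$ \cite[Theorems 1.1--1.3]{CRY}. Correggi, Pinsker, Rougerie and Yngvason \cite{CPRY1} obtained Dirichlet analogues, with an energy error $o(|\log\eps|^2)$. In the other direction, Rougerie \cite{R2} found a ring of vortices in Neumann minimizers when
\begin{equation}\label{ring}
\frac{\log|\log\eps|}{|\log\eps|}\ll\frac2{3\pi}-\Omega_0\ll1 .
\end{equation}
The optimality of $2/(3\pi)$ for the Dirichlet problem was conjectured in \cite{CPRY1}. These results locate the transition to leading order. They do not determine the minimizer in the hole $r<R_{\rm h}$, and they do not cover faster rotation.

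\subsection{Main Results}

Let $\gamma$ be the core energy of Bethuel, Brezis and H\'elein \cite{BBH}:
\begin{equation}\label{gamma}
\gamma:=\lim_{\xi\to0}\Big(\min_{u=e^{i\vartheta}\text{ on }\partial\B}\ \frac12\int_\B\Big\{|\nabla u|^2+\frac{(1-|u|^2)^2}{2\xi^2}\Big\}-\pi|\log\xi|\Big).
\end{equation}
With the modified Bessel functions $I_1,K_1$, set
\begin{equation}\label{Cstar}
\varkappa:=\log4-2-\int_0^\infty\dd k\,\frac{K_1(k)}{I_1(k)}\,I_1(k/2)^2,\qquad
C_*:=\log\frac{3}{2\sqrt\pi}+\frac{2\gamma}{\pi}+2\varkappa .
\end{equation}
For $\delta>0$ define two angular velocities $\Omega^-_\delta<\Omega^+_\delta$ by
\[
\Omega^\pm_\delta:=\frac{2}{3\pi\eps^2\,\big(|\log\eps|+\log|\log\eps|+C_*\mp\delta\big)} .
\]

\begin{teo}[\textbf{Ground states above the critical speed}]\label{t1}\mbox{}\\
For every $\delta>0$ there is $\eps_\delta>0$ such that the following holds for all $\eps<\eps_\delta$ and all $\Omega\ge\Omega^+_\delta$. One has $\gpe=\hgpe$, and the GP minimizers are exactly the functions
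\[
e^{i\alpha}g_n(r)e^{in\vartheta},\qquad\alpha\in\R,\quad\hat E_n=\hgpe .
\]
In particular a minimizer has no zero with $0<r<1$.
\end{teo}

There is no upper restriction on $\Omega$. The lower restriction cannot be relaxed:

\begin{teo}[\textbf{Vortices below the critical speed}]\label{t2}\mbox{}\\
For every $\delta>0$ there is $\eps_\delta>0$ such that, if $\eps<\eps_\delta$ and $\delta\,\eps^{-2}|\log\eps|^{-1}\le\Omega\le\Omega^-_\delta$, every GP minimizer has a zero in $\tilde{\mathcal A}$. Moreover $\gpe<\hgpe$, so no minimizer has the form $f(r)e^{in\vartheta}$.
\end{teo}

Theorem \ref{t1} comes from an inequality that is not restricted to minimizers.

\begin{teo}[\textbf{Stability and winding number}]\label{t3}\mbox{}\\
Assume the hypotheses of Theorem \ref{t1}. For every admissible $\Psi$ that is smooth in the open disc there is an integer $n$ such that, writing $\Psi=g_ne^{in\vartheta}u$,
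\begin{equation}\label{stab}
\gpf[\Psi]\ge\hat E_n+\frac1{|\log\eps|^2}\int_\B\dd\vec r\;r^2\Big\{g_n^2|\nabla u|^2+\frac{g_n^4}{\eps^2}(1-|u|^2)^2\Big\}.
\end{equation}
This integer, and hence the winding number of any minimizer, satisfies $|n-\Omega|\le C(\eps^{-1}+\Omega^{1/3})$. If $\Omega\le\eps^{-2}$, then $n=\Omega-\frac{2}{3\sqrt\pi\,\eps}(1+O(\eps^{1/6}))$.
\end{teo}

\begin{rem}[\emph{Uniqueness}]
For fixed $\eps$, $\hgpe$ is a locally finite minimum of affine functions of $\Omega$ with distinct slopes $-2n$. In the range of Theorem \ref{t1} the minimizer is therefore unique up to a phase, except for a discrete set of values of $\Omega$.
\end{rem}

\begin{rem}[\emph{Position of the transition}]
The transition occurs at
\[
\Omega_0=\frac2{3\pi}\Big(1-\frac{\log|\log\eps|+C_*+o(1)}{|\log\eps|}\Big).
\]
Thus the lower restriction in \eqref{ring} reflects a real shift of the threshold and cannot simply be removed. Theorem \ref{t2} also proves the conjecture of \cite{CPRY1} mentioned above. For $|\log\eps|\ll\Omega\ll\eps^{-2}|\log\eps|^{-1}$, vortices are already known to fill the bulk \cite{CY,CPRY1}. We do not claim that the two phases are separated by a single value of $\Omega$ inside $[\Omega^-_\delta,\Omega^+_\delta]$.
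\end{rem}

\begin{rem}[\emph{A conflicting statement in the literature}]
For the Dirichlet problem, \cite[Theorem 1.6]{CPRY1} asserts that no minimizer has the form $f(r)e^{in\vartheta}$ once $\eps$ is small and $\eps\Omega$ is large. Theorem \ref{t1} shows that this assertion is incorrect for $\Omega\ge\Omega^+_\delta$, while Theorem \ref{t2} confirms it just below the threshold. No result of \cite{CPRY1} is used in our proofs. The disagreement can be checked without any vortex analysis. For $\Omega\ge C\eps^{-2}$, Theorem \ref{t1} follows from Subsections \ref{s21}, \ref{s22} and Section \ref{s3}, which use only elementary one-dimensional estimates and integration by parts. We do not examine the analogous assertion for soft traps in \cite{CPRY2}.
\end{rem}

\subsection{Proof Strategy}

As in \cite{CRY}, we factor out $g_ne^{in\vartheta}$ by the method of Lassoued and Mironescu \cite{LM}. The rotation term then becomes the integral of a potential $F$ against the vorticity of $u$. The vorticity is bounded by $|\nabla u|^2$, so it is harmless wherever $|F|\le g_n^2$. Aftalion, Jerrard and Royo-Letelier \cite{AJR} combined this observation with a Jacobian estimate to prove exact symmetry at slow rotation. Bounds of the same type are central in \cite{CPRY2,CD,CR}. Three further steps are needed here.
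\begin{itemize}
\item \emph{The hole.} The ratio $|F|/g_n^2$ tends to $1$ at the origin, so there is no room for error. A Riccati inequality gives $|F|\le(1-r^2/6)g_n^2$ throughout the hole. We can therefore work on the whole disc, without additive remainders.
\item \emph{The phase.} Since $n$ is an integer, $F$ does not vanish at $r=1$. Instead of the $n$ that minimizes $\hat E_n$, we use an $n$ adapted to $\Psi$. The resulting boundary term then either has the good sign or is a small multiple of the energy.
\item \emph{The bulk.} We need a lower bound that is accurate to $o(1)$ per vortex, for an unbounded number of vortices. For bounds of this accuracy in Ginzburg-Landau theory see \cite{SS2}. We locate vortices on a fine grid chosen by averaging, as in \cite{ABO}, and use the ball construction \cite{J,Sa} inside each square. The energy outside the cores is recovered by testing the vorticity against a \emph{maximum} of truncated Green functions. No interaction terms have to be estimated.
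\end{itemize}

\subsection{Heuristic Considerations}\label{heur}

Near the transition the mass lies in an annulus of width $W$. After rescaling by $W$, the annulus becomes a long strip $0<x<1$. The density is proportional to $x$, and the healing length is $\eta/\sqrt x$. Here
\begin{equation}\label{par}
\beta:=\frac{4}{3\pi\eps^2\Omega},\qquad W:=\frac1{\sqrt\pi\,\eps\Omega}=\frac{3\sqrt\pi}4\eps\beta,\qquad\eta^2:=\frac{\pi\eps^2}{2W}=\frac{2\sqrt\pi\,\eps}{3\beta},\qquad L:=|\log\eta| .
\end{equation}
In these units a vortex at height $x$ gains $2\pi\beta x^2(1-x)$ from the rotation and costs about $2\pi xL$. Its best position is $x=1/2$, where the gain is $\pi\beta/4$. Including terms of order one, its cost there is $\pi\Theta$, with
\[
\Theta:=L-\tfrac12\log2+\gamma/\pi+\varkappa .
\]
The constant $\varkappa$ comes from the regular part of the Green function of $-\nabla\cdot x^{-1}\nabla$ on the strip. This is the usual way to compute a first critical speed or field, cf.\ \cite{IM,SS}. The transition should thus occur at $\beta=4\Theta$. By \eqref{Cstar} and \eqref{par},
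\begin{equation}\label{thr}
4\Theta-\beta=2\big(|\log\eps|+C_*-\tfrac\beta2+\log\tfrac\beta2\big),
\end{equation}
and the right side equals $\pm2\delta+o(1)$ at $\Omega=\Omega^\pm_\delta$.

\subsection{Organization of the Paper}

Section \ref{s2} deals with the profiles $g_n$ and the potential $F$. Section \ref{s3} contains the energy splitting, the choice of the phase, and the proof of \eqref{stab} for very fast rotation. The sharp lower bound in the bulk is proved in Section \ref{s4}. Section \ref{s5} provides the matching upper bound and concludes the proofs. The Green function is computed in the Appendix.

\section{Useful Estimates}\label{s2}

From now on $\eps$ is small and $\beta\le K|\log\eps|$ with $K$ fixed. This covers all three theorems. Put
\[
w:=\max\{W,\Omega^{-2/3}\}.
\]
Then $\Omega W^2=\frac34\beta$, and $w\to0$, $\Omega w\to\infty$, $\Omega w^3\to0$ uniformly as $\eps\to0$. The constants in Subsections \ref{s21}, \ref{s22} and Section \ref{s3} are universal. Elsewhere they may depend on $K$ and $\delta$.

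Radial functions are regarded as functions of $t:=\log r\in(-\infty,0]$, and a dot denotes $\dd/\dd t$.

\subsection{The Giant Vortex Profiles}\label{s21}

The profile $g=g_n$ minimizes $\int_\B\{|\nabla f|^2+n^2r^{-2}f^2+\eps^{-2}f^4\}$ among normalized radial functions. The minimum is $T_n:=\hat E_n+2\Omega n$. Hence
\begin{equation}\label{ode}
\ddot g=-r^2Dg,\qquad D:=\lambda-n^2r^{-2}-2\eps^{-2}g^2,\qquad\lambda:=T_n+\eps^{-2}\int_\B g^4,
\end{equation}
with $\dot g=0$ or $g=0$ at $t=0$. The origin is a regular singular point. For $n\geq1$ one has $g\sim cr^n$ and $\dot g/g\to n$ as $t\to-\infty$. Let $R:=n/\sqrt\lambda$ and $t_R:=\log R$.

\begin{lem}[\textbf{Shape of the profile}]\label{shape}\mbox{}\\
There are $C_0\ge1$ and $0<c_1\le1/8$ such that, for $\Omega/2\le n\le2\Omega$:
\begin{enumerate}
\item[(i)] $1-C_0w\le R^2\le1$ and $\int_\B g^2(r^{-2}-1)\le C_0w$.
\item[(ii)] There is $t_m\in[t_R,0]$ such that $g$ increases on $(-\infty,t_m]$ and is decreasing and concave on $[t_m,0]$. Moreover $D(t_m)\ge0$.
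\item[(iii)] $g^2\le C/w$ everywhere, and $g^2\ge c/w$ on the smallest interval containing both $t_m$ and
\[
\I:=[-2c_1w,-c_1w].
\]
\end{enumerate}
\end{lem}

\begin{proof}
A normalized bump of width $w$, supported in $1-w<r<1$, gives
\[
\int_\B\big\{|\nabla g|^2+n^2(r^{-2}-1)g^2+\eps^{-2}g^4\big\}=T_n-n^2\le C\big(w^{-2}+\Omega^2w+\eps^{-2}w^{-1}\big)\le C\Omega^2w .
\]
Since $0\le\lambda-n^2\le2(T_n-n^2)$, this proves (i).

Let $t_m$ be the first zero of $\dot g$. It exists for either boundary condition. There $\ddot g\le0$, so $D(t_m)\ge0$ and $t_m\ge t_R$. Wherever $\dot g\le0$ one has $\dot D>0$. By \eqref{ode}, the inequalities $D>0$, $\ddot g<0$, $\dot g<0$ hold just to the right of $t_m$ and then persist up to $t=0$. This is (ii).

If $w=W$, then $D(t_m)\ge0$ gives $g^2(t_m)\le C\eps^2\Omega^2W\le C/w$. If $w=\Omega^{-2/3}$, then $\int\dot g^2\,\dd t\le Cw^{-2}$ and $\int g^2\,\dd t\le C$, so again $g^2\le C/w$. By (i), half of the mass lies in $|t|\le C_0w$. For small $c$ the interval $\{g^2\ge c/w\}$ therefore carries at least a quarter of the mass, and its length is at least $c'w$. Its left endpoint is thus below $-2c_1w$, with $c_1:=\min\{c'/2,1/8\}$. It remains to cover $[t_m,-c_1w]$, if this set is nonempty. There concavity gives $g(t)\ge g(t_m)|t|/|t_m|\ge c\,g(t_m)$, because $|t_m|\le|t_R|\le Cw$.
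\end{proof}

\subsection{The Potential Function}\label{s22}

Define
\begin{equation}\label{F}
F(t):=2\int_{-\infty}^t\dd t'\,g^2(\Omega r^2-n),\qquad P_n:=F(0)=\frac1\pi\Big(\Omega-n\int_\B g^2r^{-2}\Big).
\end{equation}
We correct $F$ so that it vanishes at both ends:
\[
F_0:=F-P_n\zeta,\qquad\zeta(t):=\int_{\I\cap(-\infty,t]}g^2\Big/\int_\I g^2 .
\]

\begin{lem}[\textbf{Pointwise bounds on the potential}]\label{pot}\mbox{}\\
Let $\Omega(1-2C_0w)\le n\le\Omega+1$ and $t^-:=\min\{t_m,-2c_1w\}$. Then $|P_n|\le C\Omega w$, and
\begin{align}
|F_0|&\le\big(1-\tfrac15r^2+C\Omega w\,(t-t_R)_+\big)g^2&&\text{for }t\le t^-,\label{in}\\
|F_0|&\le C\Omega w\,|t|\,g^2&&\text{for }t\ge t^-.\label{out}
\end{align}
\end{lem}

\begin{proof}
The bound on $P_n$ follows from Lemma \ref{shape}(i). For $t\le t_R$ put
\[
p:=\dot g/g,\qquad q:=n\sqrt{1-r^2/R^2}.
\]
By \eqref{ode}, $\dot p+p^2\ge q^2$, and $\dot q\le0$. Hence $(p-q)\,g\exp\int_{t_R}^tq$ is nondecreasing. It tends to $0$ at $-\infty$, so $p\ge q$.

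Write $v=r^2$. Choose $b=Cw$ so large that $R^{-2}\le1+b$ and $|n-\Omega|+\frac14\le nb$. Set $R_1^2:=R^2(1-144b^2)$. We claim that
\begin{equation}\label{ric}
q\,(1-v/4)\ge n(1-v+bv)\ge|n-\Omega v|+v/4\qquad\text{for }v\le R_1^2 .
\end{equation}
The second inequality follows from the choice of $b$. If $1-v\ge8b$, the first one follows from
\[
(1-v-bv)(1-v/2)-(1-v+bv)^2\ge v\big(\tfrac12(1-v)-4b\big)\ge0 .
\]
If $1-v\le8b$, its left side is at least $\frac34\cdot12nb$ and its right side is at most $9nb$. This proves \eqref{ric}.

Together with $p\ge q$, \eqref{ric} says that $\frac{\dd}{\dd t}[(1-r^2/4)g^2]\ge|\dot F|$. Thus $|F|\le(1-r^2/4)g^2$ for $r\le R_1$. For $r\ge R_1$ one has $|\Omega r^2-n|\le C\Omega w$. Since $g$ increases up to $t_m$,
\[
|F|\le\big(1-\tfrac14R_1^2+C\Omega w\,(t-\log R_1)\big)g^2\qquad\text{for }\log R_1\le t\le t_m .
\]
Now $R_1\to1$ and $\Omega w\log(R/R_1)\le C\Omega w^3\to0$. As $F_0=F$ for $t\le t^-$, we obtain \eqref{in}.

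For $t\ge t^-$, Lemma \ref{shape} gives $\sup_{[t,0]}g^2\le Cg^2(t)$ and $|t|\le Cw$. Hence $|F-P_n|\le C\Omega w|t|g^2$. If in addition $\zeta(t)<1$, then $|t|\ge c_1w$ and $g^2\ge c/w$, so $|P_n|\le C\Omega w|t|g^2$. This proves \eqref{out}.
\end{proof}

\subsection{The Thomas-Fermi Approximation}\label{s23}

A small universal constant $\beta_0\le1/4$ will be fixed in Proposition \ref{fast}. We speak of the \emph{fast regime} if $\beta\le\beta_0$, and of the \emph{critical regime} if $\beta_0<\beta\le K|\log\eps|$.

This subsection concerns the critical regime. There $w=W$, $c\eps\le W\le\eta$ and $L=(\frac12+o(1))|\log\eps|$. Set
\[
x:=1+t/W,\qquad\rho:=\pi Wg^2,\qquad\phi:=-\pi WF_0,\qquad\Phi(x):=\beta x^2(1-x),\qquad x_0:=L^{-3/2}.
\]
Define $\nu_n$ by $\Omega-n=\Omega W(\frac23+\nu_n)$, and let
\begin{equation}\label{Ncrit}
\N:=\{n\in\Z:\ |\nu_n|\le\eta^{1/3}\}.
\end{equation}

\begin{lem}[\textbf{Profile and potential in the critical regime}]\label{TF}\mbox{}\\
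For $n\in\N$:
\begin{enumerate}
\item[(i)] $\int_{-\infty}^0\rho\,\dd x\le C\eta^{1/2}$. Also $\rho\le x_++C\eta^{1/4}$ everywhere, and $\rho\ge x-C\eta^{1/4}$ for $x\le1-\eta^{1/5}$.
\item[(ii)] $W|P_n|\le CL\eta^{1/3}$, and $|\phi-\Phi|\le CL\eta^{1/3}$ on $[0,1]$.
\item[(iii)] $|\phi|\le(1-r^2/6)\rho$ for $x\le3x_0$ and for $x\ge1-3x_0$.
\end{enumerate}
Moreover $P_{\min\N}\ge0\ge P_{\max\N}$.
\end{lem}

\begin{proof}
Let $V:=1-n^2(r^{-2}-1)/(2\Omega^2W)$. This function is increasing. It equals $x+O(W)$ on $[-1,1]$, and $r^2V_-\ge c\,(1+(1-r^2)/W)$ for $x\le-1$. The normalization reads $\int r^2\rho\,\dd x=\frac12$. Changing variables, we find
\[
\frac{T_n-n^2}{2\Omega^2W}=1-\int\dd x\,r^2V_+^2+\mathcal R[\rho],\qquad
\mathcal R[\rho]:=\int\dd x\,\Big\{2\eta^2(\partial_x\sqrt\rho)^2+r^2(\rho-V_+)^2+2r^2V_-\rho\Big\},
\]
and $\rho$ minimizes $\mathcal R$. As a trial function take $\sqrt\rho=c_\eta\sqrt x\min\{1,x/\eta,(1-x)/\eta\}$ on $[0,1]$ and zero elsewhere, with normalizing constant $c_\eta=1+O(\eta)$. This gives $\mathcal R[\rho]\le C\eta$. Consequently
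\begin{equation}\label{L1}
\int_{-\infty}^1\dd x\,\Big(1+\frac{1-r^2}W\Big)|\rho-x_+|\le C\eta^{1/2},\qquad
\frac{\lambda-n^2}{2\Omega^2W}=\frac{T_n-n^2}{2\Omega^2W}+\int\dd x\,r^2\rho^2=1+O(\eta^{1/2}).
\end{equation}
Let $x_R$ and $x_m$ correspond to $t_R$ and $t_m$. The second estimate in \eqref{L1} gives $x_R=O(\eta^{1/2})$. Combined with $D(t_m)\ge0$, it also gives $\rho(x_m)\le x_m+C\eta^{1/2}$.

By the first estimate, every interval of length $\eta^{1/4}$ in $[-1,1]$ contains a point where $|\rho-x_+|\le C\eta^{1/4}$. Hence $x_m\ge1-C\eta^{1/4}$. Now (i) follows from the monotonicity of $\rho$ on $(-\infty,x_m]$ and the bound on $\rho(x_m)$.

For $0\le x\le1$, \eqref{F} and \eqref{L1} yield
\[
\pi WF=2\Omega W^2\int_{-\infty}^x\dd x'\,\rho\,\Big(\frac23+\nu_n-\frac{1-r^2}W\Big)=-\Phi(x)+\frac34\beta\big(\nu_nx^2+O(\eta^{1/2})\big).
\]
This proves (ii). Consecutive values of $\nu_n$ differ by $\sqrt\pi\,\eps\ll\eta^{1/3}$, so the case $x=1$ also gives the signs of $P_n$ at the two ends of $\N$. Finally, (iii) follows from Lemma \ref{pot}, because $\Omega W^2(x_0+|x_R|)\to0$.
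\end{proof}

In the fast regime we replace \eqref{Ncrit} by
\begin{equation}\label{Nfast}
\N:=\big\{n\in\Z:\ \lfloor\Omega(1-C_0w)\rfloor\le n\le\lceil\Omega\rceil\big\}.
\end{equation}
By \eqref{F} and Lemma \ref{shape}(i), we again have $P_{\min\N}\ge0\ge P_{\max\N}$. In both regimes, Lemma \ref{pot} applies to every $n\in\N$.

\section{Reduction to an Auxiliary Problem on a Cylinder}\label{s3}

\subsection{Energy Decoupling}

Let $n\in\N$ and $\Psi=g\,e^{in\vartheta}u$. We regard $u$ as a function on the flat cylinder $\Cy:=(-\infty,0)\times\T$, where $\T=\R/2\pi\Z$. Gradients and integrals now refer to the coordinates $(t,\vartheta)$. Set
\[
j:=\operatorname{Im}(u^*\nabla u),\qquad\mu:=\operatorname{curl}j,\qquad J(t):=\int_\T\dd\vartheta\,j_\vartheta,\qquad\bar J:=\int_\I\dd t\,\dot\zeta J,
\]
\[
e:=g^2|\nabla u|^2+\eps^{-2}r^2g^4(1-|u|^2)^2,\qquad\F:=\int_\Cy r^2e .
\]
Then $|\mu|\le|\nabla u|^2$ and $\dot J=\int_\T\mu\,\dd\vartheta$. The quantity $\F$ is the integral in \eqref{stab}.

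\begin{lem}[\textbf{Energy splitting}]\label{split}\mbox{}\\
Suppose that $|F_0|\le g^2$ outside a compact subset of $(-\infty,0)$. Then every admissible $\Psi$ satisfies
\begin{equation}\label{dec}
\gpf[\Psi]-\hat E_n\ge\int_\Cy(e+F_0\,\mu)-P_n\bar J .
\end{equation}
Equality holds if $u$ and $\nabla u$ are bounded near both ends of $\Cy$.
\end{lem}

\begin{proof}
Assume first that $u$ and $\nabla u$ are bounded near the ends. Since $g\dot g$ vanishes at both ends,
\[
\int_\Cy|\partial_t\Psi|^2=\int_\Cy\big\{g^2|\partial_tu|^2-g\ddot g|u|^2\big\}.
\]
Insert \eqref{ode} and use that $\Psi$ and $g$ are normalized. This gives $\gpf[\Psi]-\hat E_n=\int_\Cy e-\int\dd t\,\dot FJ$. Now $\dot F=\dot F_0+P_n\dot\zeta$, and $F_0$ vanishes at both ends. An integration by parts gives \eqref{dec} with equality.

A general $\Psi$ is an $H^1$ limit of smooth admissible functions that vanish near the origin, and also near $\partial\B$ in the Dirichlet case. On compact subsets of $\Cy$ the corresponding functions $u$ converge in $H^1$ and $L^4$, so the integrals converge. Outside a compact subset $e+F_0\mu\ge0$, and Fatou's lemma applies.
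\end{proof}

\subsection{Choice of the Phase}

We need the following standard fact on circulations.

\begin{lem}[\textbf{Circulation along a curve}]\label{curve}\mbox{}\\
Let $\Gamma$ be a closed curve of length at least $\xi$, and let $b:=\int_\Gamma\{|\partial_\tau u|^2+\xi^{-2}(1-|u|^2)^2\}$. If $\xi b\le1/16$, then $|u|\ge1/2$ on $\Gamma$ and
\[
\Big|\int_\Gamma j\cdot\tau-2\pi\deg(u,\Gamma)\Big|\le\xi b .
\]
In all cases, $\operatorname{dist}(\int_\Gamma j\cdot\tau,2\pi\Z)\le16\pi\xi b$.
\end{lem}

\begin{proof}
Let $\xi b\le1/16$. On an arc of length $\xi$, $|u|$ varies by at most $\sqrt{\xi b}\le1/4$. A point with $|u|<1/2$ would thus force $b>1/(16\xi)$. So we can write $u=|u|e^{i\varphi}$ locally. The difference in question is $\int_\Gamma(|u|^2-1)\partial_\tau\varphi$, and its modulus is at most $2\int_\Gamma|1-|u|^2|\,|\partial_\tau u|\le\xi b$. The last assertion is trivial if $\xi b>1/16$.
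\end{proof}

\begin{pro}[\textbf{A phase adapted to $\Psi$}]\label{phase}\mbox{}\\
For every admissible $\Psi$ that is smooth in the open disc, there is $n\in\N$ such that
\[
P_n\bar J\le C|P_n|\,(w+\eps\sqrt w)\,\F .
\]
\end{pro}

\begin{proof}
The numbers $a:=\int_{\I\times\T}\operatorname{Im}(\Psi^*\partial_\vartheta\Psi)$ and $m:=\int_{\I\times\T}|\Psi|^2$ do not depend on $n$, and
\[
\bar J=(a-nm)\Big/\int_\I g^2 .
\]
If $a\le m\min\N$, take $n=\min\N$. If $a\ge m\max\N$, take $n=\max\N$. In both cases $P_n\bar J\le0$.

Otherwise choose $n\in\N$ with $|a-nm|\le m/2$. We have $\int_\I g^2\ge c$ and, by the Cauchy-Schwarz inequality, $|m-2\pi\int_\I g^2|\le C\eps\sqrt{w\F}$. Hence
\[
|\bar J|\le\pi+C\eps\sqrt{w\F}.
\]
If the last term exceeds $\pi/2$, this gives $|\bar J|\le C\eps^2w\F$, and we are done. If not, then $|\bar J|\le3\pi/2$, and therefore $|\bar J|\le3\operatorname{dist}(\bar J,2\pi\Z)$.

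To estimate this distance, put $\xi:=\eps\sqrt w$. By Lemma \ref{shape}(iii),
\[
\int_{\I\times\T}\big\{|\nabla u|^2+\xi^{-2}(1-|u|^2)^2\big\}\le Cw\F .
\]
Thus $J$ oscillates by at most $Cw\F$ on $\I$. Moreover some circle $\{t_0\}\times\T$ with $t_0\in\I$ has $b\le C\F$. Lemma \ref{curve} gives $\operatorname{dist}(J(t_0),2\pi\Z)\le C\xi\F$. Since $\bar J$ is an average of $J$ over $\I$, we get $\operatorname{dist}(\bar J,2\pi\Z)\le C(w+\xi)\F$.
\end{proof}

\subsection{The Fast Regime}

\begin{pro}[\textbf{Stability at very fast rotation}]\label{fast}\mbox{}\\
There is $\beta_0\in(0,1/4]$ such that the following holds for small $\eps$ and all $\beta\le\beta_0$. Every admissible $\Psi$ that is smooth in the open disc satisfies $\gpf[\Psi]\ge\hat E_n+\F/12$ for some $n\in\N$.
\end{pro}

\begin{proof}
We have $\Omega w^2\le\beta_0+\Omega^{-1/3}$ and $\eps\Omega w^{3/2}\le\sqrt W+\eps$. For small $\beta_0$ and $\eps$, Lemma \ref{pot} therefore gives $|F_0|\le(1-r^2/6)g^2$ for all $t$. Hence $e+F_0\mu\ge r^2e/6$ pointwise. With $n$ from Proposition \ref{phase},
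\[
P_n\bar J\le C(\Omega w^2+\eps\Omega w^{3/2})\F\le\F/12 .
\]
Lemma \ref{split} concludes the proof.
\end{proof}

\section{Estimates of the Reduced Energy}\label{s4}

We turn to the critical regime. Use the coordinates $z=(x,y)$, where $y:=\vartheta/W$ has period $Y:=2\pi/W$. From now on $\nabla$, $j$ and $\mu$ refer to these coordinates. Then
\begin{equation}\label{scaled}
\pi W\int_\Cy(e+F_0\mu)\,\dd t\,\dd\vartheta=\int(\tilde e-\phi\mu)\,\dd x\,\dd y,\qquad\tilde e:=\rho|\nabla u|^2+\frac{r^2\rho^2}{2\eta^2}(1-|u|^2)^2 .
\end{equation}
Let $S:=(x_0,1-x_0)\times\R/Y\Z$. Let $\chi(x)$ be the continuous piecewise affine cutoff that equals $1$ on $[3x_0,1-3x_0]$ and vanishes outside $[2x_0,1-2x_0]$. Define
\[
e_0:=x|\nabla u|^2+\frac{x^2}{2\eta^2}(1-|u|^2)^2,\qquad e_1:=|\nabla u|^2+\frac1{2\eta^2}(1-|u|^2)^2 .
\]
On $S$ one has $e_0\le e_1\le L^3e_0$. The main result of this section is the following inequality, in which $\beta$ is treated as a free parameter.

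\begin{pro}[\textbf{Sharp weighted Jacobian inequality}]\label{jac}\mbox{}\\
Fix $\delta>0$ and let $u$ be smooth on $\bar S$. Assume that either
\begin{enumerate}
\item[(a)] $0\le\beta\le4\Theta-\delta$, or
\item[(b)] $0\le\beta\le CL$ and $u$ has no zero in $S$.
\end{enumerate}
Then, for $\eta$ small enough independently of $u$,
\begin{equation}\label{jacineq}
\beta\int_S\chi\,x^2(1-x)\,\mu\le\int_S\chi e_0+CL^{-5}\int_Se_0 .
\end{equation}
\end{pro}

\subsection{Preliminaries}

Write $E_\xi(u;U):=\int_U\{|\nabla u|^2+\frac1{2\xi^2}(1-|u|^2)^2\}$. We use two known results.

\medskip\noindent
\textbf{(A) Ball construction} \cite[Theorem 4.1, with $\alpha=1/2$ and no magnetic field]{SS}. Let $U\subset\R^2$ be open, and let $U_\xi$ be the set of its points at distance more than $\xi$ from $\partial U$. Suppose that $\xi$ is below a universal constant, $E_\xi(u;U)\le\xi^{-1/2}$ and $\xi^{1/4}<\varrho<1$. Then $\{|u|\le1/2\}\cap U_\xi$ is covered by finitely many disjoint closed balls $B_i$ whose radii sum to $\varrho$. The number $N:=\sum_{B_i\subset U_\xi}|\deg(u,\partial B_i)|$ satisfies $N\le CE_\xi(u;U)$ and, if $N\ne0$,
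\[
E_\xi(u;U)\ge2\pi N\Big(\log\frac\varrho{N\xi}-C\Big).
\]

\noindent
\textbf{(B) Core energy} (see \cite{JSp} and \cite{AP}). Let $\xi_k\to0$ and $u_k\in H^1(\B)$, with vorticities $\mu_k$. Suppose that $\int\psi\mu_k-2\pi\psi(0)\to0$, uniformly over compactly supported $\psi$ with $|\nabla\psi|\le1$. Then
\[
\liminf_k\big(\tfrac12E_{\xi_k}(u_k;\B)-\pi|\log\xi_k|\big)\ge\gamma .
\]

\medskip
We also fix an intermediate length $s$:
\[
\Sigma:=(\log L)^2,\qquad s:=e^{-\Sigma}.
\]
Thus $\log L\ll\Sigma\ll L^{1/3}$. The length $s$ is smaller than any negative power of $L$ and larger than any positive power of $\eta$.

\subsection{Cell Decomposition and Jacobian Estimate}

Choose $\sigma\in[sL^{-20},2sL^{-20}]$ such that $Y/\sigma$ is an integer. By averaging over translations, there is a square grid of mesh $\sigma$ with $\sigma\int_{\mathrm{grid}\cap S}e_1\le2\int_Se_1$. Consider its closed squares $Q\subset S$, with centers $a_Q=(x_Q,y_Q)$. They cover the support of $\chi$. Put
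\begin{equation}\label{mQ}
m_Q:=\int_Qe_1+\sigma\int_{\partial Q}e_1,\qquad\text{so that}\qquad\mathcal M:=\sum_Qm_Q\le5L^3\int_Se_0 .
\end{equation}
If $m_Q\le L^{40}$, Lemma \ref{curve} applies to $\partial Q$ with $\xi=\sqrt2\,\eta$, and we set $d_Q:=\deg(u,\partial Q)$. If $m_Q>L^{40}$, we set $d_Q:=0$.

The next lemma is a local form of the estimate of Jerrard and Soner \cite{JSo}.

\begin{lem}[\textbf{Discrete vorticity}]\label{disc}\mbox{}\\
For every square $Q$ and every Lipschitz function $\psi$,
\begin{equation}\label{Q1}
\Big|\int_Q\psi\mu-2\pi d_Q\psi(a_Q)\Big|\le C\big(\sigma\|\nabla\psi\|_\infty+L^{-20}\|\psi\|_\infty\big)m_Q .
\end{equation}
In particular $m_Q\ge1$ whenever $d_Q\ne0$.
\end{lem}

\begin{proof}
Since $|\mu|\le e_1$, it suffices to treat $\psi=1$. In that case $\int_Q\mu=\int_{\partial Q}j\cdot\tau$. If $m_Q\le L^{40}$, Lemma \ref{curve} bounds the error by $C(\eta/\sigma)m_Q$. Otherwise we use
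\begin{equation}\label{jb}
|j|\le\big(1+|1-|u|^2|\big)|\nabla u|\le|\nabla u|+\eta e_1 .
\end{equation}
It gives $|\int_{\partial Q}j\cdot\tau|\le2m_Q^{1/2}+(\eta/\sigma)m_Q\le CL^{-20}m_Q$. The last claim follows from \eqref{Q1} with $\psi=1$.
\end{proof}

\subsection{Energy of the Vortex Cores}

Call a square $Q$ \emph{central} if $d_Q>0$ and $|x_Q-\frac12|\le L^{-1/3}$.

\begin{lem}[\textbf{Lower bounds near the vortices}]\label{core}\mbox{}\\
Every square satisfies
\begin{equation}\label{Q3}
\int_Q\chi e_0\ge2\pi\chi(x_Q)\,x_Q|d_Q|\,(\Theta-\Sigma-C\log L)-CL^{-20}m_Q .
\end{equation}
Suppose that $Q$ is central, that $d_Q=1$, and that $d_{Q'}=0$ for all other squares with $|a_{Q'}-a_Q|\le2s$. Then, with a uniform $o(1)$,
\begin{equation}\label{Q4}
\int_{B(a_Q,s)}e_0\ge2\pi x_Q(\Theta-\Sigma-\varkappa)-o(1)-L^{-8}\sum_{|a_{Q'}-a_Q|\le2s}m_{Q'} .
\end{equation}
\end{lem}

\begin{proof}
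For \eqref{Q3} we may assume $d_Q\ne0$, so that $m_Q\le L^{40}$ and $|u|\ge1/2$ on $\partial Q$. Put $\sigma':=\sigma L^{-20}$. Extend $u|_Q$ to the concentric open square $U$ of side $\sigma+2\sigma'$, taking it constant along rays from $a_Q$. The collar $U\setminus Q$ then contributes at most $CL^{-20}m_Q$ to $\int e_1$.

Apply (A) in $U$, with $\xi:=\eta/\sqrt{x_0}$ and $\varrho:=\sigma'/10$. The boundary of some concentric square lies in the collar and in $U_\xi$, and avoids all the balls. The degree of $u$ on that boundary is $d_Q$. Hence $|d_Q|\le N\le CL^{40}$, and
\[
E_\xi(u;Q)\ge2\pi|d_Q|\big(\log(s/\eta)-C\log L\big)-CL^{-20}m_Q .
\]
Now \eqref{Q3} follows from three facts: $e_0$ is at least $x$ times the integrand of $E_\xi$; the function $x\chi$ varies by at most $C\sigma/x_0\le L^{-20}$ on $Q$; and $\log(s/\eta)=\Theta-\Sigma+O(1)$.

If the sum in \eqref{Q4} exceeds $L^{10}$, the right side is negative. Otherwise \eqref{Q1} shows that $u(a_Q+s\,\cdot)$ satisfies the hypothesis of (B), with an error of at most $CL^{-10}$. Let $x_-:=x_Q-s$, and apply (B) with $\xi=\eta/(s\sqrt{x_-})$. We get
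\[
\int_{B(a_Q,s)}e_0\ge2x_-\Big(\pi\log\frac{s\sqrt{x_-}}\eta+\gamma-o(1)\Big).
\]
This is \eqref{Q4}, because $x_-\to\frac12$ and $sL\to0$.
\end{proof}

\subsection{Completion of the Proof of Proposition \ref{jac}}

Summing \eqref{Q1} with $\psi=\chi\Phi$ gives
\begin{equation}\label{sumjac}
\Big|\int_S\chi\Phi\mu-2\pi\sum_Qd_Q\,\chi(x_Q)\Phi(x_Q)\Big|\le CL^{-19}\mathcal M .
\end{equation}
In case (b) all $d_Q$ vanish, and \eqref{jacineq} follows from \eqref{mQ}. In case (a) it suffices to treat $\beta=4\Theta-\delta$, since the right side of \eqref{jacineq} is nonnegative. For this value of $\beta$,
\begin{equation}\label{Phi}
0\le\Phi(x)\le x\big(\Theta-\tfrac\delta4-3L(x-\tfrac12)^2\big).
\end{equation}

\medskip\noindent\emph{Step 1: Three kinds of central squares.}
A central square $Q$ is called \emph{crowded} if the central squares with centers in $\bar B(a_Q,4s)$ have total degree at least $2$. If $Q$ is central and not crowded, then $d_Q=1$ and all other central squares have centers more than $4s$ away. We call such a square \emph{isolated} if it satisfies the hypothesis of \eqref{Q4}, and \emph{paired} otherwise. A paired square has a \emph{partner}: a non-central square of nonzero degree whose center is within distance $2s$. Distinct paired squares have distinct partners.

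Let $A_{\rm cr}$ be a maximal set of centers of crowded squares with mutual distances larger than $8s$. Every crowded center is within $8s$ of $A_{\rm cr}$. The discs $\bar B(a,4s)$, $a\in A_{\rm cr}$, are disjoint, and all central squares with centers in such a disc are crowded. Hence
\begin{equation}\label{half}
|A_{\rm cr}|\le\frac12\sum_{Q\text{ crowded}}d_Q .
\end{equation}
Let $A$ be the union of $A_{\rm cr}$ and the set of centers of isolated squares.

\medskip\noindent\emph{Step 2: A test potential.}
Let $G$ be the Green function of Lemma \ref{green}, with pole $a_*=(\frac12,0)$. Put
\[
\delta':=\delta/32,\qquad M:=\tfrac12(\Sigma+\varkappa)-2\delta',\qquad h_*:=\min\{(G-\delta')_+,M\}.
\]
The support of $h_*$ is a compact subset of $(0,1)\times\R$ that does not depend on $\eta$. By Lemma \ref{green}, $h_*=M$ on $B(a_*,s)$, $h_*\ge M-C$ on $\bar B(a_*,8s)$, and $|\nabla h_*|\le C/s$. Moreover
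\[
\int x^{-1}|\nabla h_*|^2=\int x^{-1}\nabla h_*\cdot\nabla G=2\pi M .
\]
Translating $h_*$ so that its pole is at a point of $A$ changes this integral by $O(L^{-1/3}\Sigma)=o(1)$. Define
\[
h(z):=\max_{a\in A}h_*(z-a+a_*),
\]
with $h:=0$ if $A$ is empty. Then $0\le h\le M$ and $|\nabla h|\le C/s$. On the support of $h$ we have $\chi=1$ and $x\ge c$. Almost everywhere, $\nabla h$ is the gradient of one of the translates. Therefore
\begin{equation}\label{price}
\int x^{-1}|\nabla h|^2\le|A|\,(2\pi M+o(1)).
\end{equation}

\medskip\noindent\emph{Step 3: The energy outside the cores.}
Let $Z$ be the union of the discs $B(a_Q,s)$ around the isolated squares and of all other squares with $d_Q\ne0$. These sets have disjoint interiors. By integration by parts and \eqref{jb},
\[
2\int h\mu\le2\int|\nabla h|\,|\nabla u|+C\frac\eta s\mathcal M .
\]
On the discs, $\nabla h=0$. On a square with $d_Q\ne0$,
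\[
\int_Q|\nabla h|\,|\nabla u|\le C\frac\sigma s\,m_Q^{1/2}\le CL^{-20}m_Q .
\]
Outside $Z$ we use $2|\nabla h||\nabla u|\le x^{-1}|\nabla h|^2+\chi e_0$. Together with \eqref{price} and with \eqref{Q1} for $\psi=h$, this gives
\begin{equation}\label{far}
\int_{S\setminus Z}\chi e_0\ge4\pi\sum_Qd_Qh(a_Q)-|A|\,(2\pi M+o(1))-CL^{-19}\mathcal M .
\end{equation}

\medskip\noindent\emph{Step 4: The balance.}
Let $k_Q$ be the right side of \eqref{Q4} if $Q$ is isolated, and of \eqref{Q3} otherwise, in both cases without the terms containing $m_Q$ or $m_{Q'}$. The sums in \eqref{Q4} for different isolated squares have no common term. Lemma \ref{core}, \eqref{sumjac} and \eqref{far} thus give
\begin{equation}\label{bal}
\int_S\chi(e_0-\Phi\mu)\ge\sum_{d_Q\ne0}c_Q-|A|\,(2\pi M+o(1))-CL^{-8}\mathcal M,
\end{equation}
where
\[
c_Q:=k_Q+2\pi d_Q\big(2h(a_Q)-\chi(x_Q)\Phi(x_Q)\big).
\]
We estimate $c_Q$ using \eqref{Phi}. For central squares, $x_Q\Sigma=\frac12\Sigma+o(1)$.
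\begin{itemize}
\item \emph{Non-central squares} satisfy $c_Q\ge2\pi\chi(x_Q)x_Q|d_Q|L^{1/3}\ge0$. If $d_Q>0$, this is because $3L(x_Q-\frac12)^2\ge3L^{1/3}$. If $d_Q<0$, it is because $k_Q\ge\pi\chi(x_Q)x_Q|d_Q|L$, while $0\le h(a_Q)\le C\chi(x_Q)x_Q\Sigma$.
\item \emph{Paired squares} satisfy $c_Q\ge-C\Sigma$. This is compensated by the partner $Q'$, for which $c_{Q'}\ge L^{1/3}$.
\item \emph{Crowded squares} have $h(a_Q)\ge\frac12\Sigma-C$, so $c_Q\ge\pi d_Q(\Sigma-C\log L)$. By \eqref{half}, their sum is at least $|A_{\rm cr}|(2\pi M+1)$, since $2\pi M=\pi\Sigma+O(1)$.
\item \emph{Isolated squares} have $h(a_Q)=M$, so
\[
c_Q-2\pi M\ge2\pi\big(M-x_Q(\Sigma+\varkappa)+x_Q\delta/4\big)-o(1)=2\pi\big(\delta/8-2\delta'\big)-o(1)=\pi\delta/8-o(1).
\]
\end{itemize}
The right side of \eqref{bal} is therefore at least $-CL^{-8}\mathcal M$. By \eqref{mQ}, this proves \eqref{jacineq}.\qed

\section{Exact Symmetry and Optimality of the Threshold}\label{s5}

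\begin{pro}[\textbf{Stability in the critical regime}]\label{crit}\mbox{}\\
Let $\beta_0<\beta\le K|\log\eps|$, and let $\Psi$ be admissible and smooth in the open disc. Assume that either $\beta\le4\Theta-\delta$, or $\Psi$ has no zero in $S$. If $\eps$ is small, then \eqref{stab} holds for some $n\in\N$.
\end{pro}

\begin{proof}
Take $n$ from Proposition \ref{phase}. Since $W\ge c\eps$, Lemma \ref{TF}(ii) gives $P_n\bar J\le CL\eta^{1/3}\F$. By parts (i) and (ii) of the same lemma,
\[
|\tilde e-e_0|+|\phi-\Phi|\,|\mu|\le\eta^{1/5}e_0\qquad\text{on }S .
\]
Apply Proposition \ref{jac} with $\beta/(1-L^{-2})$ in place of $\beta$ and $\delta/2$ in place of $\delta$. We obtain
\[
\int\chi(\tilde e-\phi\mu)\ge L^{-2}\int\chi\tilde e-CL^{-5}\int_S\tilde e .
\]
By Lemma \ref{TF}(iii), $(1-\chi)(\tilde e-\phi\mu)\ge\frac16(1-\chi)r^2\tilde e$ everywhere. Add these two bounds, and use \eqref{scaled} and Lemma \ref{split}:
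\[
\gpf[\Psi]-\hat E_n\ge\big(L^{-2}-CL^{-5}-CL\eta^{1/3}\big)\F\ge|\log\eps|^{-2}\F .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Let $\Omega\ge\Omega^+_\delta$. If $\beta\le\beta_0$, then \eqref{stab} follows from Proposition \ref{fast}. If $\beta>\beta_0$, then \eqref{thr} and the convexity of $X-\log X$ give $\beta\le4\Theta-\delta$ for small $\eps$, and Proposition \ref{crit} applies. The estimates on $n$ follow from \eqref{Ncrit} and \eqref{Nfast}. Note here that $\Omega\le\eps^{-2}$ implies $\beta>\beta_0$.

If $\Psi$ is a minimizer, then $\gpf[\Psi]\le\hgpe\le\hat E_n$. So \eqref{stab} forces $\F=0$ and $\gpe=\hat E_n=\hgpe$. Thus $u$ is a constant of modulus one. Conversely, every $g_ne^{in\vartheta}$ with $\hat E_n=\hgpe$ is then a minimizer.
\end{proof}

For Theorem \ref{t2} it remains to compute the energy of a single vortex.

\begin{pro}[\textbf{Insertion of one vortex}]\label{upper}\mbox{}\\
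In the critical regime, uniformly in $n\in\N$,
\[
\pi W(\gpe-\hat E_n)\le\pi(\Theta-\beta/4)+o(1).
\]
\end{pro}

\begin{proof}
\emph{The trial function.} The vector field $x^{-1}(\partial_yG,-\partial_xG)$ has curl $2\pi\delta_{a_*}$. It is therefore the gradient of a phase $\varphi$, defined modulo $2\pi$ on $([0,1]\times\R)\setminus\{a_*\}$. By Lemma \ref{green}, $\varphi$ is smooth up to the boundary and $\nabla\varphi$ decays exponentially in $|y|$. Near the pole, $\varphi=\arg(z-a_*)+\psi$ with $|\nabla\psi|\le C|\log|z-a_*||$. Let $B_s:=B(a_*,s)$. Green's formula gives
\begin{equation}\label{outer}
\int_{B_s^c}x|\nabla\varphi|^2=\int_{B_s^c}x^{-1}|\nabla G|^2=\pi(\Sigma+\varkappa)+o(1).
\end{equation}

On each half-strip $\pm y\ge1$, choose a real branch of $\varphi$ whose limit at infinity lies in $[-\pi,\pi]$. Multiply it by the piecewise affine function of $|y|$ that equals $1$ up to $Y/4$ and vanishes at $Y/2$. Then $e^{i\varphi}$ can be continued periodically in $y$, and the integral \eqref{outer} over one period increases by at most $O(1/Y)$. For $x<0$ set $\varphi(x,y):=\varphi(0,y)$.

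Let $u:=e^{i\varphi}$ outside $B_s$, and $u:=u_0e^{i\psi}$ in $B_s$. Here $u_0$ minimizes $E_{\sqrt2\eta}(\,\cdot\,;B_s)$ with boundary value $(z-a_*)/s$, viewed as a complex number. In particular $|u_0|\le1$.

\emph{Its energy.} Lemma \ref{TF}(i) and \eqref{outer} give $\int_{B_s^c}\tilde e\le\pi(\Sigma+\varkappa)+o(1)$. In $B_s$ we have $\rho\le\frac12+2s$, and $\|\nabla\psi\|_{L^2(B_s)}\le Cs\Sigma$. Hence \eqref{gamma} yields
\[
\int_{B_s}\tilde e\le\tfrac12E_{\sqrt2\eta}(u_0;B_s)+o(1)=\pi\log\frac s{\sqrt2\,\eta}+\gamma+o(1).
\]
Altogether $\int\tilde e\le\pi\Theta+o(1)$.

The vorticity $\mu$ is supported in $\bar B_s$, with $\int\mu=2\pi$ and $\int|\mu|\le CL$. There $\phi=\beta/8+O(Ls)$, so $\int\phi\mu=\pi\beta/4+o(1)$. The interval $\I$ lies in $x\ge3/4$, so $|\bar J|\le C$. By Lemma \ref{TF}(ii), $WP_n\bar J=o(1)$.

\emph{Normalization.} Since $|u|=1$ outside $B_s$, the function $\Psi:=\kappa\,g\,e^{in\vartheta}u$ is admissible for a constant $\kappa=1+O(Ws^2)$. Replacing $u$ by $\kappa u$ multiplies the quadratic terms by $\kappa^2$, which changes them by $o(1)$. The square root of the potential term in $\int\tilde e$ is $O(L^{1/2})$, and it changes by at most
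\[
C\eta^{-1}Ws^2Y^{1/2}\le C\beta s^2 .
\]
So the potential term also changes by $o(1)$. The equality case of Lemma \ref{split} and \eqref{scaled} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By the hypothesis and \eqref{thr}, $4\Theta+\delta\le\beta\le K|\log\eps|$ for some $K=K(\delta)$. Proposition \ref{upper} then gives $\gpe<\hat E_n$ for every $n\in\N$. If a minimizer had no zero in $S$, Proposition \ref{crit} would give $\gpe\ge\hat E_n$ for some $n\in\N$. So every minimizer vanishes somewhere in $S$.

On $S$ we have $r-R_{\rm h}\ge Wx_0\ge c\eps L^{-1/2}$, and hence $S\subset\tilde{\mathcal A}$. Finally, for any $n\in\Z$ the function $g_ne^{in\vartheta}$ has no zero in $S$, so it is not a minimizer. Thus $\gpe<\hgpe$.
\end{proof}

\appendix
\section{The Green Function of the Strip}

\begin{lem}[\textbf{Green function}]\label{green}\mbox{}\\
Let $a_*=(\frac12,0)$. There is a solution of $-\nabla\cdot(x^{-1}\nabla G)=2\pi\delta_{a_*}$ in $(0,1)\times\R$, vanishing for $x=0$ and $x=1$, with the following properties.
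\begin{enumerate}
\item[(i)] Away from $a_*$, $G/x^2$ is smooth up to the boundary. It decays exponentially, with all its derivatives, as $|y|\to\infty$.
\item[(ii)] Near $a_*$, $G=G_1\log(1/|z-a_*|)+G_2$, where $G_1$ and $G_2$ are smooth, $G_1(a_*)=\frac12$ and $G_2(a_*)=\frac12\varkappa$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G=x^2v$, then $\nabla\cdot(x^{-1}\nabla G)=x(v_{xx}+3x^{-1}v_x+v_{yy})$. The expression in parentheses is the Laplacian of $v(|X|,y)$ in $\R^4\times\R$. So we take for $v$ the decaying Dirichlet potential, in the cylinder $\{|X|<1\}$, of a suitable uniform measure on the sphere $\{|X|=\frac12,\ y=0\}$. Property (i) follows from elliptic regularity and separation of variables.

After a Fourier transform in $y$, the homogeneous equation has the solutions $xI_1(kx)$ and $xK_1(kx)$, whose Wronskian has modulus $x$. With $x_<:=\min\{x,\frac12\}$ and $x_>:=\max\{x,\frac12\}$, we obtain
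\[
G=x\int_0^\infty\dd k\,\cos(ky)\,I_1(kx_<)\Big[K_1(kx_>)-\frac{K_1(k)}{I_1(k)}I_1(kx_>)\Big].
\]
The second term is smooth near $a_*$. Its value at $a_*$ is $-\frac12$ times the integral in \eqref{Cstar}.

The first term is the classical stream function of a circular vortex filament. By \cite[6.672]{GR} it equals
\[
\sqrt{x/2}\;\mathsf Q_{1/2}\big(1+|z-a_*|^2/x\big),
\]
where $\mathsf Q_{1/2}$ is the Legendre function of the second kind. For small $\tau>0$,
\[
\mathsf Q_{1/2}(1+\tau)=\tfrac12f_1(\tau)\log(32/\tau)+f_2(\tau),
\]
with analytic $f_1,f_2$ such that $f_1(0)=1$ and $f_2(0)=-2$. The first term therefore has the form stated in (ii), with constant part $\frac12(\log4-2)$ at $a_*$. Adding the two contributions gives $G_2(a_*)=\frac12\varkappa$.
\end{proof}

\end{document}
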